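\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\pha}{\mathsf{pHa}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
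\DeclareMathOperator{\Flag}{Flag}

\begin{document}

\title{A short proof of cohomology vanishing for strata of Shimura varieties of $A_1$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Koskivirta's vanishing theorem for global sections of automorphic line bundles on the flag strata of Shimura varieties of $A_1$-type. These include all Ekedahl--Oort strata of Hilbert--Blumenthal varieties. The explicit identities behind the original proof are replaced by one observation: if a weight violates the inequalities of a stratum, then the most violated inequality singles out a smaller stratum whose inequalities it also violates. We also recover the description of the intersection-sum cones.
\end{abstract}

\section{Introduction}

In this paper, we give a short proof of a vanishing theorem of Koskivirta (\cite{Kos}) for automorphic line bundles in characteristic $p$. We first recall the Hilbert--Blumenthal case, where the question arose. Let $\mathbf{F}$ be a totally real field of degree $n\geq 2$ in which $p$ is unramified, and let $X$ be an associated Hilbert--Blumenthal variety over $\overline{\FF}_p$. The Frobenius $\sigma$ permutes the set $\Sigma$ of embeddings $\mathbf{F}\to\overline{\QQ}_p$. The Hodge bundle is a sum of line bundles $\omega_\tau$, $\tau\in\Sigma$. With the sign convention of \cite{Kos}, put
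\[
\omega^{\kk}=\bigotimes_{\tau\in\Sigma}\omega_\tau^{-k_\tau},\qquad \kk\in\ZZ^\Sigma .
\]
For each $\tau$ there is a partial Hasse invariant of weight $e_\tau-pe_{\sigma^{-1}\tau}$ (\cite{AG}). For $S\subset\Sigma$, those with $\tau\notin S$ cut out a closed Ekedahl--Oort stratum $\overline{X}_S$ of dimension $|S|$ (\cite{GO}).

Diamond--Kassaei (\cite{DK17}) and Goldring--Koskivirta (\cite{GK18}) showed that the weight of a nonzero form on $X$ lies in the cone spanned by the weights of the partial Hasse invariants. The second paper also treats a restricted class of smaller strata. Koskivirta (\cite{Kos}) then found a bound valid for every stratum, and for a larger class of Shimura varieties. More recently, Diamond--Kassaei (\cite{DK25}) computed the exact cone of weights of each $\overline{X}_S$. This finer result for Hilbert--Blumenthal varieties, which we neither use nor recover, relies on Tian--Xiao's description of the strata as $(\PP^1)^N$-bundles over quaternionic Shimura varieties (\cite{TX}).

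We now describe the general setting. Let $X$ be the geometric special fiber, at a prime of good reduction, of a Hodge-type Shimura variety with group $\mathbf{G}$. Assume that $\mathbf{G}$ is of $A_1$-type, so that $\mathbf{G}^{\ad}$ is geometrically a product of copies of $\PGL_2$, indexed by a set $\Sigma$. Besides Hilbert--Blumenthal varieties, the main examples are the unitary Shimura varieties of hermitian planes over CM fields. We assume that $\PGL_{2,\QQ}$ is not a $\QQ$-factor of $\mathbf{G}^{\ad}$. This is the usual condition for Koecher's principle; it is left implicit in \cite{Kos}, and it is needed unless one adds cusps (Remark \ref{rmk-curve}).

Frobenius permutes $\Sigma$. We write $i+j$ for $\sigma^j(i)$, and $m(i)$ for the length of the orbit of $i$. There may be several orbits. Let $R\subset\Sigma$ be the set of factors contained in the Hodge parabolic, and put
\[
\varepsilon_i=-1\quad (i\in R),\qquad \varepsilon_i=1\quad (i\notin R).
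\]
The flag space $Y=\Flag(X)$ is a $(\PP^1)^R$-bundle over $X$. It carries automorphic line bundles $\Lcal(\kk)$ and closed strata $Y_S=\overline{\Flag}(X)_S$ for $S\subset\Sigma$. In the Hilbert--Blumenthal case, $R$ is empty, $Y_S=\overline{X}_S$ and $\Lcal(\kk)=\omega^{\kk}$.

Given signs $t_i=\pm1$, indexed by the elements of the orbits that meet $S$, the inequalities
\[
\sum_{j=0}^{m(s)-1}p^j\,t_{s+j}\,x_{s+j}\leq 0\qquad (s\in S)
\]
define what \cite{Kos} calls a homogeneous $S$-adapted $p$-cone. It is \emph{positive} if $t_{i-1}=\varepsilon_{i-1}$ for $i\in S$, and \emph{admissible} if $t_{i-1}=-\varepsilon_{i-1}t_i$ for $i\notin S$ (\cite[Definitions 4.5.1, 4.6.1 and \S5.10]{Kos}). The three theorems below are Koskivirta's, and we keep his lettering. The first only serves to define the cone.

\begin{thma}
Each $S\subset\Sigma$ has exactly one homogeneous $S$-adapted $p$-cone $\Ccal_S$ that is both positive and admissible.
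\end{thma}

The second is the main result.

\begin{thmb}
Let $S\subset\Sigma$ and $\kk\in\ZZ^\Sigma$. If $H^0(Y_S,\Lcal(\kk))\neq 0$, then $\kk\in\Ccal_S$.
\end{thmb}

The third concerns the intersection-sum cones of Goldring--Koskivirta (\cite{GK22}), whose recursive definition is recalled in section \ref{sec-intsum}.

\begin{thmc}
For every nonempty $S\subset\Sigma$, one has $\Ccal_S^{\cap,+}=\Ccal_S$.
\end{thmc}

Let us explain what is new. As in \cite{GK18,Kos}, one divides a section by partial Hasse invariants and restricts it to smaller strata. The difficulty is then to prove that
\begin{equation}\label{eq-key}\tag{$*$}
\bigcap_{s\in S}\Ccal_{S\setminus\{s\}}\subset\Ccal_S\qquad\text{for }|S|\geq 2.
\end{equation}
In \cite[\S5.8]{Kos}, each linear form defining $\Ccal_S$ is written as an explicit positive combination of forms attached to smaller strata. There are three cases, depending on which elements of $S$ are ``removable''. Two of them require their own family of $|S|+1$ coefficients, and the resulting identities are checked variable by variable.

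We do not look for such a combination. Given $x\notin\Ccal_S$, we take the index $s\in S$ whose form has the largest value $M>0$ at $x$, and we delete the next element of $S$. This either leaves $M$ unchanged or turns it into $M-2A$, where $A$ is an initial part of the sum defining $M$. Maximality forces $2A<M$, and \eqref{eq-key} follows. Theorem B is then a direct induction, which does not pass through Theorem C. We use no result of \cite{Kos} and no general theorem on intersection-sum cones.

The paper is organized as follows. Section 2 reviews the standard geometry of the strata, including the facts on their connected components that an induction of this kind requires. Section 3 introduces the cones and proves \eqref{eq-key}. Theorems B and C are proved in section 4.

\section*{Acknowledgements}
The method of dividing and restricting is due to Goldring and Koskivirta (\cite{GK18,GK22}). The cones $\Ccal_S$, the evaluation in Lemma \ref{lem-eval}, the effect on the signs of deleting an element of $S$, and the generators used in section \ref{sec-intsum} come from \cite{Kos}; we reprove what we need. Lemma \ref{lem-meet} follows the quasi-affineness argument known as Raynaud's trick (see \cite{Oort}). Our contribution is the maximum argument of Proposition \ref{prop-key}.

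\section{Shimura varieties}

\subsection{Preliminaries}\label{sec-prelim}

Let $G$ be the reductive $\FF_p$-group given by the hyperspecial level at $p$. Its Frobenius $\varphi$ carries the $i$th factor of $G^{\ad}_{\overline{\FF}_p}=\PGL_2^\Sigma$ to the $(i+1)$th. Let $P$ be the Hodge parabolic, $L$ its Levi subgroup, and $Q$ the Frobenius twist of the opposite parabolic. Fix a Borel subgroup $B\subset P$. A $G$-zip (\cite{PWZ}) consists of a $G$-torsor $I$, reductions $I_P$ and $I_Q$ to $P$ and $Q$, and an isomorphism of $L^{(p)}$-torsors
\[
\iota\colon (I_P/R_uP)^{(p)}\longrightarrow I_Q/R_uQ .
\]
We use the following foundational results.
\begin{enumerate}
\item[(a)] The variety $X$ is smooth of dimension $|\Sigma|-|R|$. It carries a $G$-zip whose classifying map to the stack of $G$-zips is smooth (\cite{Kis,Zh}).
\item[(b)] The Hodge line bundle is attached to a character of $L$ and is ample on $X$. The minimal compactification of $X$ is projective, and equals $X$ if $\mathbf{G}^{\ad}$ is anisotropic (\cite{MP}).
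\item[(c)] The special fibers $X_j$ attached to the $\QQ$-simple factors of the adjoint Shimura datum carry zips for their own groups. For small enough levels there is a finite \'etale map $X\to\prod_jX_j$. Given a Hodge-type datum with good reduction whose adjoint is the $j$th factor, each connected component of $X_j$ has a finite \'etale cover by a component of its special fiber at some level. These maps respect the zips for the adjoint groups (\cite[\S3.4]{Kis}, \cite[\S3.4]{SZ}).
\end{enumerate}
Fact (c) is not needed for Hilbert--Blumenthal or unitary varieties. Some of these references assume that $p$ is odd; our own arguments work for every $p$.

\subsection{The flag space}\label{sec-flag}

Twisting $G/B=(\PP^1)^\Sigma$ by $I$ gives $\PP^1$-bundles $\PP_i$ over $X$. Let $\Tcal_i$ be their relative tangent bundles. The flag space $Y$ is the fiber product over $X$ of the $\PP_i$ with $i\in R$. Over $Y$, each $\PP_i$ has a Hodge section $u_i$ and a conjugate section $v_i$:
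\begin{itemize}
\item If $i\notin R$, then $I_P$ defines $u_i$ and $I_Q$ defines $v_{i+1}$.
\item If $i\in R$, then $u_i$ is the tautological section. In this case $\iota$ identifies $\PP_{i+1}$ with $\PP_i^{(p)}$, and $v_{i+1}=u_i^{(p)}$.
\end{itemize}
In both cases $\iota$ gives
\begin{equation}\label{eq-frob}
v_{i+1}^*\Tcal_{i+1}\simeq (u_i^*\Tcal_i)^{-p\varepsilon_i}.
\end{equation}
The exponent is negative in the first case because a maximal torus of $\PGL_2$ acts by inverse characters on the tangent lines at its two fixed points.

The relative position of the flags $(u_i)$ and $(v_i)$ defines a map $Y\to[B\backslash G/B]$. It is smooth by (a) and \cite[\S1.3]{GK18}, and its fibers are the flag strata. Hence the loci $D_i=\{u_i=v_i\}$ are smooth divisors crossing transversally, and the closed stratum
\[
Y_S=\bigcap_{i\notin S}D_i
\]
is smooth of pure dimension $|S|$.

Let $(e_i)$ be the standard basis of $\QQ^\Sigma$. Define a linear map
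\[
\ell\colon\QQ^\Sigma\to\Pic(Y)\otimes\QQ,\qquad \ell(e_i)=\tfrac12[u_i^*\Tcal_i].
\]
A character $\lambda$ of $B$ gives a line bundle on $Y$, and the simple root $\alpha_i$ gives $u_i^*\Tcal_i$. A character $\chi$ of $G$ gives a torsion bundle: indeed $\iota$ identifies the bundles of $\chi$ and $\chi\circ\varphi$, and $\chi\circ\varphi^N=p^N\chi$ for some $N\geq1$. So the bundle attached to $\lambda$ has class $\ell(\kk)$, where $k_i=\langle\lambda,\alpha_i^\vee\rangle$. We write $\Lcal(\kk)$ for any such bundle.

Some $\Lcal(\kk)$ is ample on $Y$. This follows from (b), since $\bigotimes_{i\in R}u_i^*\Tcal_i$ is relatively ample over $X$.

\subsection{Partial Hasse invariants}\label{sec-hasse}

The weights of the partial Hasse invariants of the strata are
\[
a_i=e_i-p\varepsilon_{i-1}e_{i-1},\qquad b_i=-e_i-p\varepsilon_{i-1}e_{i-1}.
\]

\begin{lemma}\label{lem-hasse}
One has $[D_i]=\ell(a_i)$ and $\ell(b_i)|_{D_i}=0$. Choosing one of $a_i,b_i$ for each $i\in\Sigma$ always gives a basis of $\QQ^\Sigma$.
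\end{lemma}

\begin{proof}
The tensor $(x-y)^2\,\partial_x\otimes\partial_y$ on $\PP^1\times\PP^1$ is $\PGL_2$-invariant, and its divisor is twice the diagonal. Thus $\Ocal(2D_i)\simeq u_i^*\Tcal_i\otimes v_i^*\Tcal_i$. On $D_i$ the two factors are isomorphic. Both formulas now follow from \eqref{eq-frob}. The last assertion holds because $a_i\equiv e_i$ and $b_i\equiv-e_i$ modulo $p$.
\end{proof}

\subsection{Connected components of strata}

Let $Z$ be a connected component of $Y_S$. The next lemma is clear when $X$ is proper.

\begin{lemma}\label{lem-const}
Every regular function on $Z$ is constant.
\end{lemma}

\begin{proof}
Say that a normal connected variety has \emph{small boundary} if it is open in a proper variety with complement of codimension at least $2$. By normalization, such a variety has only constant functions, and the property passes to products and to connected finite \'etale covers.

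Suppose that $X$ is a Hilbert--Blumenthal variety or a non-proper unitary one. Then $Y=X$ has dimension at least $2$ and has finite complement in its minimal compactification. Moreover each $D_i$ is proper. Indeed, the abelian varieties in question have multiplication by a number field whose degree is their dimension. A semistable degeneration is therefore purely toric, so its generic fiber is ordinary, and $D_i$ contains no ordinary point. Hence $Z$ has small boundary for every $S$.

In general, we may shrink the level. Each $\QQ$-simple factor of $\mathbf{G}^{\ad}$ is either anisotropic or equal to $\Res_{\mathbf{F}/\QQ}\PGL_2$ with $\mathbf{F}\neq\QQ$. By (b) and (c), some connected finite \'etale cover of $Z$ is finite \'etale over a product of smooth proper varieties and components of closed Hilbert--Blumenthal strata. This cover has small boundary, which suffices.
\end{proof}

\begin{lemma}\label{lem-meet}
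The component $Z$ meets $Y_\emptyset$. In particular, it meets every $D_i$.
\end{lemma}

\begin{proof}
We use induction on $|S|$, and may assume $S\neq\emptyset$. Suppose that $Z$ meets no $D_i$ with $i\in S$. Then the classes $\ell(a_i)$ for $i\in S$ and $\ell(b_i)$ for $i\notin S$ vanish on $Z$, and so do all the $\ell(\kk)$, by Lemma \ref{lem-hasse}. One of these is ample, so $\Ocal_Z$ is ample and $Z$ is quasi-affine. As $\dim Z>0$, this contradicts Lemma \ref{lem-const}. Thus $Z$ contains a connected component of some $Y_{S\setminus\{i\}}$ with $i\in S$, and the induction hypothesis applies.
\end{proof}

\section{\texorpdfstring{$p$-cones}{p-cones}}

We work with cones in $\QQ^\Sigma$. The saturated cones of \cite{Kos} are their sets of integral points.

\subsection{Definition}

Fix $S\subset\Sigma$. On an orbit that meets $S$, positivity and admissibility together read
\begin{equation}\label{eq-signs}
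t_{i-1}=\begin{cases}
\varepsilon_{i-1}&\text{if }i\in S,\\
-\varepsilon_{i-1}t_i&\text{if }i\notin S.
\end{cases}
\end{equation}
Starting from any $s\in S$, this rule determines $t_{s-1},t_{s-2},\dots,t_{s-m(s)}$ in turn, and uses each equation once. This proves Theorem A. With these signs, put
\[
F_S^{(s)}(x)=\sum_{j=0}^{m(s)-1}p^j\,t_{s+j}\,x_{s+j},\qquad
\Ccal_S=\{x\in\QQ^\Sigma\mid F_S^{(s)}(x)\leq0\text{ for all }s\in S\}.
\]

\subsection{\texorpdfstring{Partial Hasse invariants and $p$-cones}{Partial Hasse invariants and p-cones}}

The cone of partial Hasse invariants of $S$ is
\[
\Ccal_{\pha,S}=\sum_{i\in S}\QQ_{\geq0}\,a_i+\sum_{i\notin S}\QQ\,b_i .
\]

\begin{lemma}\label{lem-eval}
The cone $\Ccal_S$ contains $\Ccal_{\pha,S}$, and it contains $b_i$ for every $i\in\Sigma$.
\end{lemma}

\begin{proof}
Let $s\in S$. The form $F_S^{(s)}$ vanishes on $a_i$ and $b_i$ unless $i=s+j$ with $0\leq j<m(s)$. For such $i$ and for $\eta=\pm1$, rule \eqref{eq-signs} gives
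\begin{equation}\label{eq-eval}
F_S^{(s)}(\eta e_i-p\varepsilon_{i-1}e_{i-1})=
\begin{cases}
\eta t_s-p^{m(s)}&\text{if }i=s,\\
p^j(\eta t_i-1)&\text{if }i\in S\setminus\{s\},\\
p^j(\eta+1)t_i&\text{if }i\notin S.
\end{cases}
\end{equation}
The first two values are at most $0$, and the third is $0$ for $\eta=-1$.
\end{proof}

\subsection{Lower neighbors}

We come to the inclusion \eqref{eq-key}.

\begin{proposition}\label{prop-key}
Assume $|S|\geq2$ and $x\notin\Ccal_S$. Then $x\notin\Ccal_{S\setminus\{s'\}}$ for some $s'\in S$.
\end{proposition}

\begin{proof}
Choose $s\in S$ for which $M=F_S^{(s)}(x)$ is largest. Then $M>0$. If $S$ has an element $s'$ outside the orbit of $s$, deleting it does not change $F_S^{(s)}$, and we are done. Otherwise, put $m=m(s)$ and let $s'=s+g$ be the first element of $S$ after $s$, so that $1\leq g<m$. Let
\[
A=\sum_{j=0}^{g-1}p^j\,t_{s+j}\,x_{s+j}
\]
be the sum of the first $g$ terms of $M$. Moving these terms to the end, we get
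\[
M+(p^m-1)A=p^gF_S^{(s')}(x)\leq p^gM .
\]
Since $2(p^g-1)<p^m-1$ and $M>0$, it follows that $2A<M$.

Now compute the signs of $S\setminus\{s'\}$ by \eqref{eq-signs}, going backwards from $s$. The signs $t_{s-1},\dots,t_{s'}$ are the same as for $S$. The remaining ones, $t_{s'-1},\dots,t_s$, are multiplied by a common factor $\pm1$, because no element of $S$ lies strictly between $s$ and $s'$. These are the signs that occur in $A$. Therefore $F_{S\setminus\{s'\}}^{(s)}(x)$ equals $M$ or $M-2A$, and both are positive.
\end{proof}

\section{Cohomology vanishing}

\subsection{Main result}

A nonzero section of $\Lcal(\kk)$ on $Y_S$ defines an effective divisor, possibly zero, on some connected component. So Theorem B follows from the next statement.

\begin{theorem}\label{thm-main}
Let $Z$ be a connected component of $Y_S$ and let $\kk\in\QQ^\Sigma$. If $\ell(\kk)|_Z$ is the class of an effective divisor $E$, then $\kk\in\Ccal_S$.
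\end{theorem}

\begin{proof}
For $i\in S$, put $Z_i=Z\cap D_i$. This is a reduced divisor on $Z$ of class $\ell(a_i)|_Z$, and it is nonempty by Lemma \ref{lem-meet}. Its components are connected components of $Y_{S\setminus\{i\}}$, and distinct $Z_i$ share no component. We argue by induction on $|S|$. For $S=\emptyset$ there is nothing to prove.

If $S=\{s\}$, use Lemma \ref{lem-hasse} to write $\kk=c\,a_s+\sum_{i\neq s}c_ib_i$. Then $E-cZ_s$ has class zero in $\Pic(Z)\otimes\QQ$. If $c$ were negative, a positive multiple of $E-cZ_s$ would be the divisor of a nonconstant regular function, contrary to Lemma \ref{lem-const}. Hence $\kk\in\Ccal_{\pha,S}\subset\Ccal_S$.

If $|S|\geq2$, let $\nu_i\geq0$ be the least multiplicity in $E$ of a component of $Z_i$, and put
\[
E'=E-\sum_{i\in S}\nu_iZ_i,\qquad \kk'=\kk-\sum_{i\in S}\nu_ia_i .
\]
The divisor $E'$ is effective, of class $\ell(\kk')|_Z$. For each $i\in S$, some component of $Z_i$ is not contained in $E'$, and $E'$ restricts to an effective divisor on it. By induction, $\kk'\in\Ccal_{S\setminus\{i\}}$ for all $i\in S$. Proposition \ref{prop-key} gives $\kk'\in\Ccal_S$, and then $\kk\in\Ccal_S$ by Lemma \ref{lem-eval}.
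\end{proof}

\begin{rmk}\label{rmk-curve}
The open modular curve is affine, so every line bundle on it has nonzero sections and Theorem B fails. This is why factors $\PGL_{2,\QQ}$ were excluded. The exclusion was used only in Lemma \ref{lem-const}, and the proof applies unchanged to the compactified curve.
\end{rmk}

\subsection{Intersection-sum cones}\label{sec-intsum}

These cones are defined by $\Ccal_S^{\cap,+}=\Ccal_{\pha,S}$ for $|S|=1$, and by
\[
\Ccal_S^{\cap,+}=\Ccal_{\pha,S}+\bigcap_{s\in S}\Ccal_{S\setminus\{s\}}^{\cap,+}\qquad\text{for }|S|\geq2 .
\]

\begin{proof}[Proof of Theorem C]
If $S=\{s\}$, then by \eqref{eq-eval} the form $F_S^{(s)}$ is negative on $a_s$ and vanishes on $b_i$ for $i\neq s$. These vectors form a basis, so $\Ccal_S=\Ccal_{\pha,S}$.

Let $|S|\geq2$. By induction, $\Ccal_S^{\cap,+}=\Ccal_{\pha,S}+\bigcap_{s\in S}\Ccal_{S\setminus\{s\}}$. This lies in $\Ccal_S$ by Lemma \ref{lem-eval} and Proposition \ref{prop-key}. For the converse, put
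\[
g_s=t_se_s-p\varepsilon_{s-1}e_{s-1}\in\{a_s,b_s\}\qquad(s\in S).
\]
Together with the $b_i$ for $i\notin S$, these vectors form a basis. By \eqref{eq-eval}, the form $F_S^{(s)}$ is negative on $g_s$ and zero on the other basis vectors. So $\Ccal_S$ is spanned by the $g_s$ and by the $\pm b_i$ with $i\notin S$. Now $a_s$ and these $\pm b_i$ lie in $\Ccal_{\pha,S}$, while $b_s$ lies in $\Ccal_{S'}$ for every $S'\subset\Sigma$ by Lemma \ref{lem-eval}. Thus all the generators lie in $\Ccal_S^{\cap,+}$.
\end{proof}

\subsection{The Hilbert--Blumenthal case}

Take $R=\emptyset$. For $i$ in an orbit that meets $S$, let $d(i)$ be the least integer $d\geq1$ with $i+d\in S$. The solution of \eqref{eq-signs} is $t_i=(-1)^{d(i)-1}$, and Theorem B takes the following form.

\begin{corollary}
If $H^0(\overline{X}_S,\omega^{\kk})\neq0$, then for every $s\in S$,
\[
\sum_{j=0}^{m(s)-1}(-1)^{d(s+j)-1}\,p^j\,k_{s+j}\leq0 .
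\]
\end{corollary}

\begin{rmk}
Our signs are those of the definitions and proofs in \cite{Kos}, and they reproduce Example 5.1.2 there. The closed formula for $R=\emptyset$ printed in the introduction and in \S5.13 of that paper does not agree with those definitions. For $p$ inert, $n=7$ and $S=\{1,3\}$, the negative signs are at $1,4,6$, and not at $5,7$. The latter choice would exclude the weight $(-1,\dots,-1)$ of the ample Hodge line bundle.
\end{rmk}

\begin{thebibliography}{GK22}

\bibitem[AG]{AG} F.~Andreatta and E.~Goren, \emph{Hilbert modular forms: mod $p$ and $p$-adic aspects}, Mem. Amer. Math. Soc. \textbf{173} (2005).

\bibitem[DK17]{DK17} F.~Diamond and P.~Kassaei, \emph{Minimal weights of Hilbert modular forms in characteristic $p$}, Compos. Math. \textbf{153} (2017); arXiv:1612.08725.

\bibitem[DK25]{DK25} F.~Diamond and P.~Kassaei, \emph{Cones of weights and minimal cones of the Goren--Oort strata in Hilbert modular varieties}, arXiv:2505.17523.

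\bibitem[GK18]{GK18} W.~Goldring and J.-S.~Koskivirta, \emph{Automorphic vector bundles with global sections on $G$-$\mathtt{Zip}^{\mathcal Z}$-schemes}, Compos. Math. \textbf{154} (2018); arXiv:1701.00333.

\bibitem[GK22]{GK22} W.~Goldring and J.-S.~Koskivirta, \emph{Divisibility of mod $p$ automorphic forms and the cone conjecture for certain Shimura varieties of Hodge-type}, arXiv:2211.16817.

\bibitem[GO]{GO} E.~Goren and F.~Oort, \emph{Stratifications of Hilbert modular varieties}, J. Algebraic Geom. \textbf{9} (2000).

\bibitem[Kis]{Kis} M.~Kisin, \emph{Integral models for Shimura varieties of abelian type}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[Kos]{Kos} J.-S.~Koskivirta, \emph{Cohomology vanishing for Ekedahl--Oort strata on Hilbert--Blumenthal Shimura varieties}, arXiv:2311.18562.

\bibitem[MP]{MP} K.~Madapusi Pera, \emph{Toroidal compactifications of integral models of Shimura varieties of Hodge type}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52} (2019).

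\bibitem[Oo]{Oort} F.~Oort, \emph{A stratification of a moduli space of abelian varieties}, in: Moduli of abelian varieties, Progr. Math. \textbf{195}, Birkh\"auser, 2001.

\bibitem[PWZ]{PWZ} R.~Pink, T.~Wedhorn and P.~Ziegler, \emph{$F$-zips with additional structure}, Pacific J. Math. \textbf{274} (2015).

\bibitem[SZ]{SZ} X.~Shen and C.~Zhang, \emph{Stratifications in good reductions of Shimura varieties of abelian type}, Asian J. Math. \textbf{26} (2022); arXiv:1707.00439.

\bibitem[TX]{TX} Y.~Tian and L.~Xiao, \emph{On Goren--Oort stratification for quaternionic Shimura varieties}, Compos. Math. \textbf{152} (2016); arXiv:1308.0790.

\bibitem[Zh]{Zh} C.~Zhang, \emph{Ekedahl--Oort strata for good reductions of Shimura varieties of Hodge type}, Canad. J. Math. \textbf{70} (2018); arXiv:1312.4869.

\end{thebibliography}

\end{document}
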